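\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\title{Tight Bounds for Congestion-Free Rerouting\\ on DAGs and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study how to move $k$ unsplittable flows from old paths to new paths, one forwarding rule at a time, without overloading an edge. Amiri, Dudycz, Schmid and Wiederrecht solved this problem on DAGs in time $O((k\cdot k!)^2|G|)$. They asked whether $2^{O(k)}|G|$ is possible, and what happens on sparse graphs and on graphs of bounded DAG-width. We give an algorithm for DAGs with running time $O(k!\cdot|G|)$ and show that the factor $k!$ is optimal. Replacing it by $(k!)^{1-\varepsilon}$ would refute the Strong Exponential Time Hypothesis, and saving any superpolynomial factor in $k$ would prove $\mathsf{NEXP}\not\subseteq\mathsf{NC}^1$. This holds already for planar DAGs of maximum degree three and pathwidth three. We also show that adding a single edge to a DAG makes the problem NP-complete for two flows. If, however, the two paths of each flow form no cycle together, then graphs of directed treewidth less than $w$ can be handled in time $(kw)^{O(kw)}|G|$. This is optimal up to the constant in the exponent under the Exponential Time Hypothesis.
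\end{abstract}

\section{Introduction}

In a reconfiguration problem, two solutions are given, and one has to be turned into the other by small steps that all preserve feasibility~\cite{heuvel}. Route changes in communication networks are a natural instance. The routers on the old and the new path of a flow cannot all be reprogrammed at the same moment. Their rules must therefore be changed in an order that keeps every flow connected and every link within its capacity~\cite{survey}.

Capacities make these orders hard to find. Consider a link of capacity two that lies on the old paths of two unit flows $a,b$ and on the new path of a third unit flow $c$. Then $c$ has to wait for $a$ \emph{or} for $b$. If the link lies on the old path of $a$ and on the new paths of $b$ and $c$, then $b$ \emph{or} $c$ has to wait for $a$. Moreover, a flow can be moved piece by piece, so these choices recur all along the network.

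Amiri, Dudycz, Schmid and Wiederrecht~\cite{adsw} formalized this task as the \textsc{$k$-Network Flow Update Problem}. They proved it NP-hard for two flows in general graphs. Their main theorem solves it on directed acyclic graphs (DAGs) in time $O((k\cdot k!)^2|G|)=2^{O(k\log k)}|G|$. They left two questions open: can the dependence on $k$ be lowered to $2^{O(k)}$, and how does the problem behave on sparse graphs and on graphs of bounded DAG-width?

\medskip
\noindent\textbf{Contributions.}
We improve the main theorem of~\cite{adsw} to a running time that is conditionally optimal, and we answer both questions. We write ETH and SETH for the Exponential Time Hypothesis and its strong form~\cite{ip}.
\begin{enumerate}
\item On DAGs, a feasible schedule can be found, or shown not to exist, in deterministic time $O(k!\cdot|G|)$ (Theorem~\ref{thm:alg}).
\item The factor $k!$ is optimal. Satisfiability of Boolean formulas with $n$ variables reduces to instances with $k!\le 2^n n^{O(1)}$ (Theorem~\ref{thm:lower}). So ETH excludes $2^{o(k\log k)}$, SETH excludes $(k!)^{1-\varepsilon}$, and even $k!/k^{\omega(1)}$ would imply $\mathsf{NEXP}\not\subseteq\mathsf{NC}^1$. These bounds hold for unit demands on planar DAGs of maximum degree three and pathwidth at most three.
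\item The problem is NP-complete for two flows on graphs of bounded pathwidth that become acyclic when \emph{one edge} is deleted (Theorem~\ref{thm:two}). Such graphs have DAG-width at most two.
\item If the old and the new path of each single flow have an acyclic union, the problem is solvable in time $(kw)^{O(kw)}|G|$ on graphs of directed treewidth less than $w$. Under ETH the exponent is optimal up to a constant factor, for every fixed $k\ge3$ as well as for every fixed $w$ (Theorem~\ref{thm:dtw}).
\end{enumerate}

\noindent\textbf{Technical Novelty.}
The algorithm for DAGs refines that of~\cite{adsw} and uses its decomposition into blocks. We avoid comparing pairs of permutations, which is the source of the factor $k!^2$. Most of the new work lies in showing that nothing more can be gained. The two kinds of links in the example above suffice to run a branching program on the order in which $m$ flows are moved, and only twenty further flows are needed for this. The program can extract from the order all but $O(\log m)$ of its $\log_2 m!$ bits. For the two-flow result, we show that one backward edge lets a flow alternate many times between two routes. A narrow cut can then carry a long message, spread out over time.

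\section{Model and Definitions}\label{sec:model}

We use the model of~\cite{adsw}. An \textbf{update flow network} is a directed graph $G=(V,E)$ with a source $s$, a terminal $t$, capacities $c\colon E\to\mathbb N$, and $k$ \textbf{update flow pairs} $P_i=(F_i^o,F_i^u)$. The \emph{old flow} $F_i^o$ and the \emph{update flow} $F_i^u$ are simple directed $(s,t)$-paths, both of demand $d_i$. The graph is the union of these $2k$ paths, and $|G|=|V|+|E|$. A family of paths, one per pair, is \textbf{valid} if on every edge $e$ the demands of the paths through $e$ sum to at most $c(e)$. The old flows are required to be valid, and so are the update flows.

An \textbf{update} consists of a vertex $v$ and a pair $P=(F^o,F^u)$. Until $(v,P)$ is \emph{resolved}, $v$ forwards the traffic of $P$ along its outgoing edge on $F^o$. Afterwards it uses its outgoing edge on $F^u$. If the edge in question does not exist, $v$ does not forward. If forwarding leads from $s$ to $t$, the resulting path is the \textbf{transient flow} of $P$. Only transient flows consume capacity.

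\begin{definition}[\textsc{$k$-Network Flow Update Problem}]
An ordering of all updates is a \emph{feasible update sequence} if, after each step, all $k$ transient flows exist and form a valid family. Given an update flow network, decide whether such a sequence exists.
\end{definition}

The problem is in NP, since a sequence can be checked step by step. Running times refer to a random access machine with unit-cost arithmetic on demands, capacities and addresses. Planarity, degree and pathwidth refer to the underlying undirected graph.

All our reductions are built from the following ordering constraints.

\begin{definition}[Guard System]
A \emph{guard system} consists of a set of \emph{items}, partitioned into sequences called \emph{tracks}, and a list of \emph{guards}. A guard is a pair $(X,Y)$ of disjoint nonempty sets of items with $|X|+|Y|\le3$, written $\min X<\max Y$. Whenever $a$ precedes $b$ on a track, every guard containing $a$ must be listed strictly before every guard containing $b$. A linear order on the items \emph{satisfies} the guard $(X,Y)$ if some item of $X$ comes before some item of $Y$. The system is \emph{satisfiable} if some order satisfies all guards.
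\end{definition}

We omit $\min$ and $\max$ for single items. The items of a guard lie on distinct tracks. A linear order need not respect the tracks, which only describe a layout. An order satisfies $(X,Y)$ exactly if none of its prefixes contains all of $Y$ and nothing of $X$.

A guard system is turned into a graph as follows. For each guard $g=(X,Y)$, create a \emph{guard edge} $e_g$ on two new vertices, with capacity $|X|+|Y|-1$. For each track $a_1,\dots,a_r$, create vertices $\ell_0,\dots,\ell_r$. The item $a_j$ gets two paths from its \emph{start} $\ell_{j-1}$ to $\ell_j$. Its \emph{old side} runs through the edges $e_g$ with $a_j\in X$, in list order, and its \emph{new side} through those with $a_j\in Y$. Every gap on a side is bridged by two edges of capacity one with a new middle vertex. We call the result the \textbf{lane} of the track, with \emph{entry} $\ell_0$ and \emph{exit} $\ell_r$. For a lane $\Lambda$, let $\Lambda^o$ be the path formed by its old sides and $\Lambda^u$ the path formed by its new sides.

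\begin{observation}\label{obs:lanes}
The union of the lanes is acyclic. If each lane carries at most one path, of demand one, then the edge of a guard $(X,Y)$ is overloaded exactly if the old sides of all items of $X$ and the new sides of all items of $Y$ are in use.
\end{observation}
\begin{proof}
No cycle avoids the guard edges. A path that leaves $e_g$ and next meets $e_h$ stays in one lane in between, so $g$ is listed before $h$. Hence there is no cycle. The edge of $(X,Y)$ lies on $|X|+|Y|$ sides, and its capacity is one less than that.
\end{proof}

\section{NP-Hardness of 2-Flow Update with One Backward Edge}\label{sec:two}

\begin{theorem}\label{thm:two}
The \textsc{$2$-Network Flow Update Problem} is NP-complete, even if demands are one, capacities are at most two, $G$ has pathwidth at most nine, and $G$ has an edge whose deletion leaves a DAG.
\end{theorem}

Each flow will choose between two lanes, so the two flows together move on $\{0,1\}^2$. We first isolate a hard problem about such movements.

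A \emph{walk} is a sequence of states in $\{0,1\}^2$ that begins with $(0,0)$ and changes at most one coordinate per step. Such a change is a \emph{toggle}. A \emph{word} is a sequence $A_0,\dots,A_L$ of subsets of $\{0,1\}^2$, its \emph{letters}. A walk \emph{serves} the word if there are times $\tau_0\le\dots\le\tau_L$ such that the state at time $\tau_p$ lies in $A_p$. The next proof adapts the idea behind Maier's reduction for shortest common supersequences~\cite{maier}.

\begin{lemma}\label{lem:walk}
Given a list of words and odd numbers $N_1,N_2\ge3$ in unary, it is NP-hard to decide whether some walk serves all words while toggling coordinate $1$ at most $N_1$ times and coordinate $2$ at most $N_2$ times.
\end{lemma}
\begin{proof}
We reduce from \textsc{Vertex Cover}. Given a graph on $[n]$ and a budget $\kappa\le n$, put $N_1=4n+3$ and $N_2=2(n+1+\kappa)+1$. In the following words, $A_p=\{p\bmod 2\}\times\{0,1\}$ unless stated otherwise.
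\begin{itemize}
\item The \emph{frame word} is $A_0,\dots,A_{4n+3}$, with $A_p=\{(1,0)\}$ for odd $p$ and $A_p=\{(0,1)\}$ for $p\equiv2\pmod4$.
\item For each edge $\{i,j\}$ with $i<j$, there is an \emph{edge word} $A_0,\dots,A_{4n+1}$ with $A_{4i}=A_{4j-2}=\{(0,1)\}$.
\end{itemize}
The toggles of the first coordinate cut a walk into \emph{periods} $0,1,2,\dots$. Call a period \emph{marked} if it contains the state $(0,1)$.

Suppose that a walk within the budgets serves all words. For a fixed word, let $A_p$ be served in period $p+\delta(p)$. The first coordinates of the letters alternate, so $\delta$ is even, nonnegative and nondecreasing. No period has a number above $4n+3$. Thus $\delta=0$ for the frame word, and $\delta$ takes values in $\{0,2\}$ for an edge word. Let $C$ consist of those $i\in[n]$ for which period $4i$ is marked. In the word of $\{i,j\}$, either $\delta(4i)=0$ and $i\in C$, or $\delta(4j-2)=2$ and $j\in C$. So $C$ is a vertex cover. By the frame word, the $n+1$ periods $2,6,\dots,4n+2$ are marked, and every odd period contains $(1,0)$. Each marked period among $2,4,\dots,4n+2$ therefore costs two toggles of the second coordinate. This gives $2(n+1+|C|)\le N_2$, that is, $|C|\le\kappa$.

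Conversely, let $C$ be a vertex cover of size at most $\kappa$. Take the walk with periods $0,\dots,4n+3$ that toggles the second coordinate twice in each period $p\equiv2\pmod 4$, twice in each period $4i$ with $i\in C$, and nowhere else. It respects the budgets and serves the frame word. It serves the word of $\{i,j\}$ with $\delta=0$ throughout if $i\in C$, and with $\delta=2$ throughout if $j\in C$.
\end{proof}

Given an instance of this problem, we construct a network with two pairs $R$ and $B$ of demand one.
\begin{enumerate}
\item \textbf{Word Gadgets.} For a word $A_0,\dots,A_L$, create items $r_p^0,r_p^1,b_p^0,b_p^1$ for $0\le p\le L$. For $p=0,\dots,L$ in turn, first list the guards
\[
r_p^i<b_p^j\quad\text{for all }(i,j),\qquad\qquad b_p^j<r_p^i\quad\text{for all }(i,j)\notin A_p,
\]
and then, if $p<L$, the guards $b_p^j<r_{p+1}^i$ for all $(i,j)$. Treat the words one after another, with new items for each word. The items $r_p^i$ of all words, in this order, form track $i$ of $R$. The items $b_p^j$ form track $j$ of $B$. Build the four lanes. This guard system need not be satisfiable, because a guard matters only while both of its lanes carry flow.

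\item \textbf{Return Edge.} Add $s$, $t$, and an edge $(x,y)$ of capacity two on new vertices.

\item \textbf{Selectors.} Do the following for $R$ with $N=N_1$ and for $B$ with $N=N_2$. Let $\Lambda_0,\Lambda_1$ be the lanes of the pair. Add vertices $z_1,\dots,z_N$, the \emph{selector}, and write $z_{N+1}$ and $z_{N+2}$ for the entries of $\Lambda_0$ and $\Lambda_1$. The two flows of the pair are
\begin{align*}
F^o&=s,\ z_1,z_2,\dots,z_N,\ \Lambda_0^o,\ x,y,\ \Lambda_1^o,\ t,\\
F^u&=s,\ z_1,z_3,\dots,z_N,\ \Lambda_1^u,\ x,y,\ z_2,z_4,\dots,z_{N-1},\ \Lambda_0^u,\ t.
\end{align*}
All edges added in this step have capacity one.
\end{enumerate}
The two lanes of a pair are vertex-disjoint, so these paths are simple. The pairs share only $(x,y)$ and the guard edges. Every guard edge lies on one old flow and one update flow. Hence both families are valid. Note that for $h\le N$, the vertex $z_h$ forwards to $z_{h+1}$ before its update and to $z_{h+2}$ after it. We call an item \emph{switched} if the update of its pair at its start is resolved.

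\begin{lemma}\label{lem:sound}
If the network has a feasible update sequence, then some walk within the budgets serves all words.
\end{lemma}
\begin{proof}
At any time, a transient flow runs from $s$ through its selector into one of its lanes. It then traverses that lane, and it uses the new side of an item exactly if the item is switched. Let $\rho$ and $\beta$ be the indices of these first lanes for $R$ and $B$. They can change only when an update in the respective selector is resolved. So the states $(\rho,\beta)$ form a walk within the budgets.

Fix a word. Let $\hat r_p,\hat b_p\in\{0,1\}$ indicate whether $r_p^\rho$ and $b_p^\beta$ are switched. No guard edge is overloaded, so at all times
\begin{equation}\label{eq:chain}
\hat r_0\ge\hat b_0\ge\hat r_1\ge\dots\ge\hat r_L\ge\hat b_L,
\qquad\text{and}\qquad \hat r_p=\hat b_p\ \text{ if }(\rho,\beta)\notin A_p.
\end{equation}
Let $\mu$ be the number of ones in this chain. One update changes only bits $\hat r_p$ or only bits $\hat b_p$, even if it causes a toggle. The two kinds of bits alternate in the chain, so $\mu$ changes by at most one per step. It starts at $0$ and ends at $2L+2$. Let $\tau_p$ be the first time at which $\mu=2p+1$. These times increase with $p$. At time $\tau_p$ we have $\hat r_p\ne\hat b_p$, and therefore $(\rho,\beta)\in A_p$.
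\end{proof}

\begin{lemma}\label{lem:complete}
If some walk within the budgets serves all words, then the network has a feasible update sequence.
\end{lemma}
\begin{proof}
Extend the walk so that it uses both budgets exactly. It then ends in $(1,1)$.

First resolve every update $(v,P)$ for which $v$ is not on the old flow of $P$. This changes no transient flow. Next resolve, for both pairs, the update at the exit of $\Lambda_0$. No new side is in use, so nothing is overloaded. Now the exits of all four lanes forward to $t$. Each pair thus uses one lane, and its other lane is \emph{idle}. By Observation~\ref{obs:lanes}, the transient flows are valid as long as~\eqref{eq:chain} holds for every word.

We follow the walk and maintain this invariant: in state $(i,j)$, the pair $R$ uses lane $i$ and the pair $B$ uses lane $j$. In these lanes, exactly the items of the letters served so far are switched. In the idle lanes, no items of other letters are switched.
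\begin{itemize}
\item To serve a letter $A_p$ in a state $(i,j)\in A_p$, switch $r_p^i$ and then $b_p^j$. Both steps preserve~\eqref{eq:chain}.
\item To toggle a coordinate, first switch the missing items of served letters in the idle lane of the corresponding pair. This changes no transient flow. Then resolve the last unresolved vertex $z_h$ of its selector. The route $z_1,\dots,z_h,z_{h+1},z_{h+3},\dots$ becomes $z_1,\dots,z_h,z_{h+2},z_{h+4},\dots$, so the flow changes lanes. The bits in~\eqref{eq:chain} keep their values. Since $\hat r_p=\hat b_p$ for all $p$, condition~\eqref{eq:chain} holds in the new state too.
\end{itemize}
At the end of the walk both selectors are fully resolved, and each flow uses $\Lambda_1^u$. For each pair, switch the remaining items of $\Lambda_0$, resolve the update at $y$, and then resolve the update at the exit of $\Lambda_1$. No old side is used during these steps. Now both transient flows equal their update flows, and the remaining updates do not change them.
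\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The construction takes polynomial time, so Lemmas~\ref{lem:walk}--\ref{lem:complete} give NP-hardness. Order the vertices as follows: $s$ and $y$, the two selectors, the vertices of the lanes in a topological order, and finally $x$ and $t$. The only backward edge is $(x,y)$. Without this edge, each of the four flows consists of two forward paths. So at most nine edges cross any cut of the order, and the pathwidth is at most nine.
\end{proof}

\section{Rerouting Flows in DAGs}\label{sec:dag}

Call a pair \emph{acyclic} if $F^o\cup F^u$ has no directed cycle. In a DAG every pair is acyclic. The common vertices of an acyclic pair occur in the same order on both paths. Two consecutive common vertices are the \emph{start} and the \emph{end} of a \textbf{block}. The block consists of the two subpaths between them, its \emph{old side} and its \emph{new side}. These may be one and the same edge, in which case the block is \emph{trivial}.

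A set $S$ of blocks defines a routing: use the new side of every block in $S$ and the old side of every other block. A linear order of all blocks is \textbf{congestion free} if the routing of each of its prefixes is valid. The following lemma is due to Amiri et al.~\cite{adsw}. We include a proof in our notation.

\begin{lemma}\label{lem:blocks}
Let all pairs be acyclic. A feasible update sequence exists if and only if a congestion free block order exists. The sequence can be computed from the order in time $O(k|G|)$.
\end{lemma}
\begin{proof}
Within its pair, an inner vertex of a side has only one outgoing edge. So a transient flow visits all common vertices of its pair, and it takes the new side of a block exactly if the update at the start of the block is resolved. Given a feasible sequence, we may therefore order the blocks by the times of these updates.

Conversely, first resolve all $(v,P)$ with $v$ outside the old flow of $P$. Then resolve the starts of the blocks in the given order, and finally all remaining updates. The transient flows always exist, and they always form the routing of a prefix.
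\end{proof}

We will also use a simple way of merging orders.

\begin{observation}\label{obs:merge}
Two linear orders that agree on their common elements have a common extension. If the first is stored as a linked list, the extension can be computed in time linear in the length of the second.
\end{observation}
\begin{proof}
Scan the second order. Insert each element that is missing from the list directly after its predecessor in the second order, or at the front if it has none.
\end{proof}

\subsection{An Algorithm with Running Time $O(k!\cdot|G|)$}

We sweep through the DAG. At each position exactly one block of every pair is open, and we record the possible relative orders of these $k$ blocks.

Let $s=v_1,\dots,v_n=t$ be a topological order. For $j<n$, let $b_{i,j}$ be the unique block of $P_i$ that starts at or before $v_j$ and ends after $v_j$. It contains every edge of $P_i$ with tail $v_j$. Let $K_j$ be the set of those $i$ for which $v_j$ is not a common vertex of $F_i^o$ and $F_i^u$. Then $K_1=\emptyset$. If $i\in K_j$ then $b_{i,j}=b_{i,j-1}$, and otherwise $b_{i,j}$ starts at $v_j$.

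A set $S\subseteq[k]$ is \emph{$j$-safe} if every edge $e$ with tail $v_j$ satisfies
\[
\sum_{i\in S:\ e\in F_i^u}d_i+\sum_{i\notin S:\ e\in F_i^o}d_i\le c(e).
\]
A permutation $\pi$ of $[k]$, viewed as a sequence, is \emph{$j$-safe} if the entries of each of its prefixes form a $j$-safe set. We write $\pi|K$ for the subsequence of entries in $K$.

\begin{lemma}\label{lem:local}
A congestion free block order exists if and only if there are permutations $\pi_1,\dots,\pi_{n-1}$ such that each $\pi_j$ is $j$-safe and $\pi_j|K_j=\pi_{j-1}|K_j$ for $j\ge2$. The order can be computed from the permutations in time $O(k|G|)$.
\end{lemma}
\begin{proof}
For each $j$, a block order sorts $b_{1,j},\dots,b_{k,j}$ and so induces a permutation $\pi_j$. The load of an edge with tail $v_j$ depends only on these blocks. Hence the order is congestion free exactly if every $\pi_j$ is $j$-safe. Also, $\pi_j$ and $\pi_{j-1}$ agree on $K_j$.

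Conversely, let the permutations be given. Suppose we have an order on the blocks that start before $v_j$, and that it induces $\pi_1,\dots,\pi_{j-1}$. Among the blocks $b_{i,j}$, it contains exactly those with $i\in K_j$, and on them it agrees with $\pi_j$. Observation~\ref{obs:merge} extends it in time $O(k)$ to an order that also induces $\pi_j$. Repeating this gives a block order that induces all the permutations.
\end{proof}

\begin{algorithm}\label{alg:sweep}\textbf{Sweep.}
Let $T_0$ contain one arbitrary permutation. For $j=1,\dots,n-1$ do:
\begin{enumerate}
\item Determine which subsets of $[k]$ are $j$-safe.
\item Take an empty table indexed by sequences of distinct elements of $[k]$. Store each $\pi\in T_{j-1}$ in cell $\pi|K_j$, overwriting earlier entries.
\item Let $T_j$ consist of the $j$-safe permutations $\pi$ for which cell $\pi|K_j$ is occupied. Record the content of this cell as the predecessor of $\pi$.
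\end{enumerate}
If $T_{n-1}$ is empty, report infeasibility. Otherwise follow predecessors from any element of $T_{n-1}$ and output $\pi_1,\dots,\pi_{n-1}$.
\end{algorithm}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:sweep} can be implemented in time $O(k!\cdot|G|)$.
\end{lemma}
\begin{proof}
Build once the prefix tree of all sequences of distinct elements of $[k]$. It has $\sum_{h=0}^k k!/(k-h)!<3\,k!$ nodes, and its leaves are the permutations. Each node stores its set $S$ of entries as a bit mask, together with an array of its $k-|S|$ children. A table of size $k2^k=O(k!)$ gives the position of $i$ in $[k]\setminus S$ for all $S$ and $i\notin S$. So appending an entry to a sequence takes constant time. Sequences are represented by pointers to their nodes.

The loads of one edge for all $S\subseteq[k]$ can be computed in time $O(2^k)$, by adding one element at a time. Hence Step~1 takes $O(2^k|G|)$ time over all $j$. For fixed $j$, traverse the tree from the root. For each node compute whether all its prefixes are $j$-safe, and compute the node of its restriction to $K_j$. Both follow in constant time from the values at its parent. So Steps~2 and~3 take time $O(k!)$ for each $j$.
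\end{proof}

\begin{theorem}\label{thm:alg}
Given an acyclic update flow network $G$ with $k$ pairs, one can compute a feasible update sequence, or decide that none exists, in deterministic time $O(k!\cdot|G|)$.
\end{theorem}
\begin{proof}
By induction, $T_j$ consists of the last terms of all sequences $\pi_1,\dots,\pi_j$ that meet the conditions of Lemma~\ref{lem:local} up to index $j$. Now apply Lemmas~\ref{lem:time}, \ref{lem:local} and~\ref{lem:blocks}.
\end{proof}

\subsection{The Factor $k!$ is Optimal}

From now on, $\varphi$ is a Boolean formula over $\wedge,\vee,\neg$ in which $n\ge2$ variables occur, and $m$ is the least integer with $m!\ge2^n$. Thus $m=\Theta(n/\log n)$ and $m!<m2^n$.

\begin{theorem}\label{thm:lower}
From $\varphi$ one can construct in polynomial time an acyclic update flow network with $k=m+20$ pairs of demand one, which has a feasible update sequence if and only if $\varphi$ is satisfiable. In particular, $k!\le2^nn^{O(1)}$. One may additionally require either of the following:
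\begin{enumerate}[(a)]
\item all capacities are at most two;
\item the graph is planar and has maximum degree at most three and pathwidth at most three.
\end{enumerate}
\end{theorem}

The reduction passes from $\varphi$ to a branching program, then to a guard system, and then to a network.

A \emph{comparison program} on symbols $x_1,\dots,x_m$ is a layered directed multigraph with at most five nodes per layer, whose arcs lead from one layer to the next. The first layer consists of a \emph{start node} and the last layer of an \emph{accept node}. Every node except the start node has one or two incoming arcs. Each arc is labelled by a comparison $x_i<x_j$ with $i\neq j$. The program \emph{accepts} a linear order of the symbols if some path from the start node to the accept node has only true labels.

We use two classical results. First, a formula $\varphi$ can be rebalanced in polynomial time to depth $O(\log|\varphi|)$~\cite{spira}. Second, Barrington's theorem~\cite{barrington} converts a circuit of fan-in two and depth $d$ into a program with at most $4^d$ steps, in time polynomial in $4^d$ and the circuit size. Each step reads one input bit and, depending on its value, applies one of two permutations to a set of five states. The circuit outputs $1$ exactly if a fixed initial state is led to a fixed final state.

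\begin{lemma}\label{lem:program}
From $\varphi$ one can construct in polynomial time a comparison program on $m$ symbols that accepts some order if and only if $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
For an order of the symbols, let $\lambda_i$ be the number of indices $j<i$ with $x_j<x_i$. Inserting the symbols one at a time shows that orders correspond bijectively to vectors with $0\le\lambda_i<i$. Therefore
\[
\operatorname{rank}=\sum_{i=1}^m\lambda_i\,(i-1)!=\sum_{j<i}[x_j<x_i]\cdot(i-1)!
\]
takes each value in $\{0,\dots,m!-1\}$ exactly once. As $m!\ge2^n$, the lowest $n$ bits of the rank range over all of $\{0,1\}^n$.

Regard the $\binom m2$ values $[x_j<x_i]$ as input bits. The factorials can be precomputed, so each binary digit of each summand on the right is either zero or an input bit. A tree of carry-save adders, followed by one carry-lookahead adder, computes the sum with fan-in two, polynomial size and depth $O(\log n)$. Feed the lowest $n$ bits into the rebalanced formula. The resulting circuit has depth $O(\log|\varphi|)$, and it outputs $1$ on some order exactly if $\varphi$ is satisfiable.

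Apply Barrington's theorem, and draw the program with one layer of five nodes before and after each step. Every node outside the first layer has two incoming arcs, one for each value of the bit $[x_j<x_i]$ that was read. Label these arcs $x_j<x_i$ and $x_i<x_j$ accordingly. Delete everything that lies on no path from the initial state in the first layer to the final state in the last layer. If nothing remains, then $\varphi$ is unsatisfiable, and we output a path with the two labels $x_1<x_2$ and $x_2<x_1$.
\end{proof}

\begin{lemma}\label{lem:guards}
From a comparison program on $m$ symbols one can construct in polynomial time a guard system with $m+20$ tracks that is satisfiable if and only if the program accepts some order.
\end{lemma}
\begin{proof}
The items are $x_1,\dots,x_m$ and one item $y_a$ for each arc $a$. For a node $v$, let $I(v)$ be the set of items of its incoming arcs. Go through the arcs layer by layer. For an arc $a$ with tail $v$ and label $x_i<x_j$, list the guards
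\begin{align}
x_i&<\max\{x_j,y_a\},\label{eq:label}\\
\min I(v)&<y_a\qquad\text{(omitted if $v$ is the start node)}.\label{eq:back}
\end{align}
At the end, list the guards
\begin{equation}\label{eq:accept}
\min I(\text{accept node})<x_i\qquad\text{for all }i\in[m].
\end{equation}
Each $x_i$ has a track of its own. A layer of arcs has at most ten members. Their items occur only in the guards listed for that layer and the next one, where~\eqref{eq:accept} counts as a last layer. So ten tracks suffice for all odd layers, and ten for all even layers. Any unused track receives one dummy item.

Suppose an order satisfies all guards. By~\eqref{eq:accept}, the earliest item of an arc into the accept node precedes every $x_i$. By~\eqref{eq:back}, some arc into the tail of that arc has a still earlier item, and so on. We obtain a path from the start node to the accept node whose items all precede every $x_i$. For an arc $a$ on this path, \eqref{eq:label} cannot be satisfied through $y_a$, so the label of $a$ is true. Thus the program accepts the order induced on the symbols.

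Conversely, take an accepted order and an accepting path. Put the items of the path first, sorted by layer. Then put the symbols in the accepted order, and then the items of all other arcs, sorted by layer. Dummy items go last. Clearly~\eqref{eq:accept} holds. If $a$ is on the path, then~\eqref{eq:label} holds because its label is true, and~\eqref{eq:back} holds through the previous arc of the path. If $a$ is not on the path, then $y_a$ comes after all symbols and after all items of the previous layer, so both guards hold again.
\end{proof}

\begin{lemma}\label{lem:network}
From a guard system with $k$ tracks one can construct in polynomial time an acyclic update flow network with $k$ pairs of demand one, which has a feasible update sequence if and only if the system is satisfiable. Either of the properties (a) and (b) can be required.
\end{lemma}
\begin{proof}
For (a), build the lanes. Join $s$ to every entry and every exit to $t$ by an edge of capacity one. Each lane $\Lambda$ gives a pair with flows $s,\Lambda^o,t$ and $s,\Lambda^u,t$. Both families are valid, since $|X|$ and $|Y|$ are at most $|X|+|Y|-1$. The nontrivial blocks are the items. Only guard edges can be overloaded. By Observation~\ref{obs:lanes}, a prefix overloads the edge of $(X,Y)$ exactly if it contains all of $Y$ and nothing of $X$. So a block order is congestion free exactly if it satisfies all guards, and Lemma~\ref{lem:blocks} applies.

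For (b), we let the flows share the connecting paths. Insert into the list of guards one \emph{separator} for any two consecutive items of a track. Do this so that, for each track, the guards of its successive items are divided by its separators. Number the entries of the extended list $1,\dots,M$. Create two \emph{rails}
\[
s,p_1,q_1,\dots,p_M,q_M,t\qquad\text{and}\qquad s,p'_1,q'_1,\dots,p'_M,q'_M,t.
\]
For each $h\in[M]$, add a \emph{station} edge $(u_h,v_h)$ and the edges $(p_h,u_h)$, $(p'_h,u_h)$, $(v_h,q_h)$, $(v_h,q'_h)$. The station of a guard $(X,Y)$ has capacity $|X|+|Y|-1$. All other edges have capacity $k$.

The old flow of a track follows the first rail and its update flow follows the second rail, with the following detours. Both flows pass through the stations of the separators of the track. The old flow passes through the station of $(X,Y)$ if the track meets $X$, and the update flow does so if the track meets $Y$. Unused edges and vertices are deleted. The two flows meet only in $s$, $t$ and the stations of their separators. So the nontrivial blocks again correspond to the items, and the argument for (a) applies with stations as guard edges.

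The graph is acyclic and has maximum degree at most three. Drawing the stations between the rails shows that it is planar. The bags
\[
\{p_h,p'_h,u_h,v_h\},\quad\{p_h,p'_h,v_h,q_h\},\quad\{p'_h,v_h,q_h,q'_h\},\quad\{q_h,q'_h,p_{h+1},p'_{h+1}\}
\]
for $h=1,\dots,M$, preceded by $\{s,p_1,p'_1\}$ and with $p_{M+1}=p'_{M+1}=t$, form a path decomposition of width three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Combine Lemmas~\ref{lem:program}--\ref{lem:network}. For the size of $k$, note that $k!\le m!\,(m+20)^{20}\le2^nn^{O(1)}$.
\end{proof}

\begin{corollary}\label{cor:lower}
Consider deterministic algorithms for the \textsc{$k$-Network Flow Update Problem} on DAGs with unit demands and either property (a) or property (b).
\begin{enumerate}[i)]
\item Running time $2^{o(k\log k)}|G|^{O(1)}$ is impossible unless ETH fails.
\item For every $\varepsilon>0$, running time $(k!)^{1-\varepsilon}|G|^{O(1)}$ is impossible unless SETH fails.
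\item Running time $k!\,k^{-\omega(1)}|G|^{O(1)}$ implies that $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:lower} we have $k=\Theta(n/\log n)$ and $k!\le 2^nn^{O(1)}$. So the three algorithms would decide satisfiability of formulas of any fixed polynomial size in time $2^{o(n)}$, $2^{(1-\varepsilon)n}n^{O(1)}$ and $2^n/n^{\omega(1)}$, respectively. A $q$-CNF formula without repeated clauses has size $O(n^q)$, which gives i) and ii). For iii) we use a theorem of Williams~\cite{williams} (see also~\cite{ahvw}): if, for all constants $a$ and $c$, satisfiability of formulas with $n$ variables and size $n^a$ is decidable in time $O(2^n/n^c)$, then $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$.
\end{proof}

\section{Rerouting Acyclic Pairs in Graphs of Small Directed Treewidth}\label{sec:dtw}

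The pairs in Section~\ref{sec:two} contain cycles. We now show that this is essential. DAGs have directed treewidth zero, so the following theorem includes them as the case $w=1$.

\begin{theorem}\label{thm:dtw}
Suppose that all $k$ pairs are acyclic and that $G$ has directed treewidth less than $w$. Then a feasible update sequence can be found, or shown not to exist, in time $(kw)^{O(kw)}\cdot O(|G|)$. Unless ETH fails, there is no algorithm with running time $2^{o(w\log w)}|G|^{O(1)}$ for any fixed $k\ge3$, and none with running time $2^{o(k\log k)}|G|^{O(1)}$ for any fixed $w\ge1$.
\end{theorem}

We need two facts about directed treewidth~\cite{jrst}. First, it is at most the number of vertices whose deletion leaves a DAG. Second, if it is less than $w$, then $G$ has no \emph{haven} of order $w+1$. Such a haven assigns to each set $Z$ of at most $w$ vertices a strong component $\eta(Z)$ of $G-Z$, so that $\eta(Z)\subseteq\eta(Z')$ whenever $Z'\subseteq Z$. It follows that for any nonnegative vertex weights there is a set $Z$ with $|Z|\le w$ such that no strong component of $G-Z$ has more than half of the total weight. Otherwise the heavy components would form a haven.

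Let $H$ be the undirected graph on the blocks in which two blocks are adjacent if they share an edge.

\begin{lemma}\label{lem:tw}
Under the assumptions of Theorem~\ref{thm:dtw}, $H$ has treewidth $O(kw)$.
\end{lemma}
\begin{proof}
We show that for each set $W$ of blocks, one can delete at most $10kw$ blocks so that every remaining component of $H$ contains at most half of $W$. This is well known to imply treewidth $O(kw)$; see~\cite[Chapter~7]{cygan}.

Weight each vertex of $G$ by the number of blocks of $W$ that start in it, and choose $Z$ as above. Sort the strong components of $G-Z$ topologically. Take the first component at which the accumulated weight exceeds $|W|/2$, or the last component if there is none. This component, the union of those before it, and the union of those after it are three \emph{parts}, each of weight at most $|W|/2$.

Removing $Z$ cuts each of the $2k$ flows into at most $w+1$ subpaths. Each subpath visits the parts in order, so it has at most two edges between different parts. Hence at most $4k(w+1)$ blocks contain such an edge. At most $2kw$ blocks contain a vertex of $Z$. Delete the blocks of both kinds. Every remaining block lies inside one part, and blocks in different parts are not adjacent.
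\end{proof}

\begin{lemma}\label{lem:fold}
Let $k,w\ge3$. From a guard system with at most $k(w-2)$ tracks one can construct, in time polynomial in its size and in $kw$, a network with $k$ acyclic pairs of demand one that has a feasible update sequence if and only if the system is satisfiable. The network becomes a DAG after deleting $w-1$ edges.
\end{lemma}
\begin{proof}
Colour the tracks with colours $1,\dots,k$, using each colour at most $w-2$ times. Items inherit the colour of their track. We first arrange that the items of each guard have distinct colours. Add a \emph{link track} and a \emph{copy track} in each of the colours $1,2,3$, and process the guards in list order.

Consider a guard $(X,Y)$ with items $a_1,a_2$ and possibly $a_3$. For each $h$ in turn, append a new item $a_h''$ to the copy track of colour $h$. Append a new item $a_h'$ to a link track whose colour differs both from $h$ and from the colour of $a_h$. If $a_h\in X$, list the guards $a_h<a_h'$ and $a_h'<a_h''$. If $a_h\in Y$, list $a_h'<a_h$ and $a_h''<a_h'$. Finally list the original guard with each $a_h$ replaced by $a_h''$, and drop the original.

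The result is a guard system, because each link item occurs in just two consecutive guards and each copy track receives at most one item per original guard. The new guards imply the original ones. Conversely, an order satisfying the original guards extends to the new system: place the new items next to their originals, on the required side.

Add tracks with one dummy item until each colour has exactly $w$ tracks, and build the lanes. Add edges $f_1,\dots,f_{w-1}$ of capacity $k$ on new vertices. If $\Lambda_1,\dots,\Lambda_w$ are the lanes of colour $i$, define
\[
F_i^o=s,\Lambda_1^o,f_1,\Lambda_2^o,\dots,f_{w-1},\Lambda_w^o,t,\qquad
F_i^u=s,\Lambda_1^u,f_1,\Lambda_2^u,\dots,f_{w-1},\Lambda_w^u,t,
\]
with connecting edges of capacity one. Lanes of one colour are vertex-disjoint. So the paths are simple, the pairs are acyclic, and the nontrivial blocks are the items. The equivalence follows as in Lemma~\ref{lem:network}(a). Deleting $f_1,\dots,f_{w-1}$ leaves a DAG by Observation~\ref{obs:lanes}.
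\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dtw}]
The graph $H$ can be built in time $O(k^2|G|)$. Korhonen's algorithm~\cite{korhonen} finds a tree decomposition of width at most $2\operatorname{tw}(H)+1$ in time $2^{O(\operatorname{tw}(H))}|H|$. By Lemma~\ref{lem:tw}, its width is $O(kw)$. The blocks that contain a given edge $e$ of $G$ form a clique in $H$, so we can assign $e$ to a bag containing all of them. Whether a block order ever overloads $e$ depends only on the relative order of these blocks.

Root the decomposition and process it from the leaves. Keep a linear order of a bag if it overloads no edge assigned to the bag and, for each child, agrees on the common blocks with some order kept at that child. The restrictions of a congestion free block order are all kept. Conversely, suppose that an order is kept at the root. Going down the tree, choose agreeing kept orders and merge them by Observation~\ref{obs:merge}. This is possible because a bag meets the previously visited bags only within its parent. The merged order is congestion free. The work is $(kw)^{O(kw)}$ per bag and per edge of $G$, and Lemma~\ref{lem:blocks} yields the update sequence.

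The lower bound for fixed $w$ is Corollary~\ref{cor:lower}. For fixed $k\ge3$, take a $3$-CNF formula with $n$ variables. Apply Lemmas~\ref{lem:program} and~\ref{lem:guards}, and then Lemma~\ref{lem:fold} with $w=\lceil(m+20)/k\rceil+2$. The network has directed treewidth less than $w$, and $w\log w=O(n)$. An algorithm with running time $2^{o(w\log w)}|G|^{O(1)}$ would thus solve $3$-SAT in time $2^{o(n)}$.
\end{proof}

\section{Related Work}

The model, the blocks, and the idea of combining consistent local permutations come from Amiri et al.~\cite{adsw}. To our knowledge, their bound was the best one known for DAGs. Amiri, Dudycz, Parham, Schmid and Wiederrecht~\cite{adpsw} studied acyclic pairs in arbitrary graphs. They computed shortest schedules for two pairs in linear time and proved NP-hardness for six pairs. So the condition $k\ge3$ in Theorem~\ref{thm:dtw} is necessary. For other models of consistent updates we refer to the survey~\cite{survey}.

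Ceylan, Chatterjee, Schmid and Svoboda~\cite{ceylan} proved NP-hardness for three acyclic pairs. They also gave an algorithm that is fixed parameter tractable in $k$ and the undirected treewidth. By Theorem~\ref{thm:two}, no such algorithm can cover pairs with cycles in the model of Section~\ref{sec:model}, unless $\mathsf P=\mathsf{NP}$. De Oliveira Oliveira~\cite{oliveira} showed that unions of few directed paths have simple decompositions when the directed treewidth is small, and Lemma~\ref{lem:tw} is an instance of this principle. Tractability in Theorem~\ref{thm:dtw} thus rests on known ideas. Our contribution there is the explicit bound in terms of directed treewidth together with the matching lower bound.

Lower bounds of the form $2^{\Omega(k\log k)}$ under ETH were developed systematically by Lokshtanov, Marx and Saurabh~\cite{lms}. For ordering constraints they were obtained by Kim and Gon\c{c}alves~\cite{kim} and by Casares et al.~\cite{casares}, among others. Dabrowski et al.~\cite{dabrowski} treat related constraints on tree decompositions. These bounds leave the constant in the exponent open. Byun and Matsubayashi~\cite{byun} recently fixed such a constant in a SETH lower bound for disjoint paths. The use of branching programs to turn small savings in running time into circuit lower bounds is due to Abboud, Hansen, Vassilevska Williams and Williams~\cite{ahvw}, who applied it to sequence problems.

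\section{Conclusion}

Rerouting $k$ flows on a DAG takes time $O(k!\cdot|G|)$. Under SETH the exponent of $k!$ cannot be lowered, even on very sparse DAGs, and any superpolynomial saving would yield a new circuit lower bound. Outside DAGs, the decisive question is whether the individual pairs are acyclic. If they are, small directed treewidth suffices for tractability. If they are not, two flows and one backward edge already make the problem NP-complete.

For directed treewidth we have determined the exponent only up to a constant factor, and finding that constant remains open. Our algorithms also use space exponential in $k$, and they do not minimize the number of rounds when updates may be issued in parallel.

\end{document}
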